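\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{Inaccessibility of the flat topology via idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Aoki and Burklund
  that there is no regular cardinal~\(\kappa\) for which
  fpqc covers of rings are stable under \(\kappa\)-filtered colimits.
  The counterexample is a cover of an affine scheme
  by two closed subschemes.
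  Its verification rests on a chain of idempotents
  and the fact that flat abelian groups are torsion-free.
\end{abstract}

\maketitle

A map of commutative rings \(A\to B\) is an \emph{fpqc cover}
when some \(B\)-algebra is faithfully flat over~\(A\).
Any map with a ring retraction qualifies, whether or not it is flat.
Unlike faithfully flat maps,
these covers behave badly under filtered colimits.

\begin{example}[Aoki--Burklund]\label{ex:ab}
  Fix a regular cardinal~\(\kappa\) and a field~\(k\).
  In the proof of~\cite[Theorem~6]{AB26},
  the ring~\(A\) is the quotient of
  \(k[x,y_{\alpha},z_{\alpha}\mid\alpha<\kappa]\)
  by three families of quadratic relations,
  and \(B\) is the reduced power of~\(A\)
  along the filter of subsets of~\(\kappa\) with bounded complement.
  The diagonal \(A\to B\) fails to be an fpqc cover,
  although it is a \(\kappa\)-filtered colimit of maps with retractions.
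  Aoki and Burklund conclude that the flat topology
  is never the finest finitary topology
  for which a given accessible presheaf is a sheaf.
\end{example}

Their argument turns on the element~\(x\),
whose annihilator is not finitely generated.
A much older and plainer ring also has such an element.

\begin{example}[Vasconcelos]\label{ex:vas}
  Let \(\ZZ\oplus\bigoplus_{n<\omega}\FF_{2}\) be the ring obtained
  by adjoining a unit to \(\bigoplus_{n<\omega}\FF_{2}\).
  The annihilator of~\(2\) is the union of a strictly increasing chain
  of ideals, each generated by an idempotent.
  The ideal~\(\langle2\rangle\) is a standard example,
  usually credited to Vasconcelos (cf.~\cite{Vas69}),
  of a principal ideal that is flat but not projective.
\end{example}

\begin{question}
  Is a chain of idempotents as in Example~\ref{ex:vas}
  enough to prove the theorem of Aoki and Burklund?
\end{question}

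It is, once the chain has length~\(\kappa\).
No presentation by generators and relations then has to be analyzed,
and the reduced power can be replaced by a product of two quotient rings.
The proof does not depend on either example.

\begin{theorem}[{\cite[Theorem~6]{AB26}}]\label{thm}
  Let \(\kappa\) be a regular cardinal.
  Some ring~\(A\) admits a \(\kappa\)-filtered diagram
  of algebras~\((B_{\alpha})_{\alpha}\)
  such that every \(A\to B_{\alpha}\) is an fpqc cover
  but \(A\to\varinjlim_{\alpha}B_{\alpha}\) is not.
\end{theorem}

\begin{proof}
  Let \(A\subset\ZZ\times\FF_{2}^{\kappa}\) be the subring generated by
  the idempotents \(e_{\alpha}\coloneqq(0,\mathbf{1}_{[0,\alpha)})\)
  for \(\alpha<\kappa\),
  where \(\mathbf{1}_{[0,\alpha)}\) is the indicator function
  of \(\{\beta\mid\beta<\alpha\}\).
  The ideals~\(\langle e_{\alpha}\rangle\) increase with~\(\alpha\);
  call their union~\(I\).
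  Then \(A/I\simeq\ZZ\),
  since this ring is generated by~\(1\)
  and maps to~\(\ZZ\) by the first projection.
  Set
  \begin{equation*}
    B_{\alpha}\coloneqq A/\langle2\rangle\times A/\langle e_{\alpha}\rangle,
    \qquad
    B\coloneqq\varinjlim_{\alpha<\kappa}B_{\alpha}
    \simeq A/\langle2\rangle\times A/I.
  \end{equation*}
  The colimit is \(\kappa\)-filtered because \(\kappa\) is regular.
  As \(2=2(1-e_{\alpha})\), we have a map of \(A\)-algebras
  \begin{equation*}
    B_{\alpha}\to
    A/\langle1-e_{\alpha}\rangle\times A/\langle e_{\alpha}\rangle
    \simeq A,
  \end{equation*}
  so \(A\to B_{\alpha}\) is an fpqc cover.

  Now let \(C\) be a \(B\)-algebra that is flat over~\(A\).
  It is a product \(C'\times C''\) of flat \(A\)-algebras
  with \(2C'=0\) and \(IC''=0\).
  The base change \(C'/IC'\) is flat over \(A/I\simeq\ZZ\)
  and killed by~\(2\), so it is zero.
  Hence \(1\in e_{\alpha}C'\) for some \(\alpha<\kappa\),
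  and so \(1-e_{\alpha}\) kills~\(C'\).
  Since \(e_{\alpha+1}\in I\) kills~\(C''\),
  the element
  \begin{equation*}
    (1-e_{\alpha})e_{\alpha+1}=(0,\mathbf{1}_{\{\alpha\}})\neq0
  \end{equation*}
  lies in the kernel of \(A\to C\).
  Faithfully flat ring maps are injective,
  so \(A\to B\) is not an fpqc cover.
\end{proof}

\begin{remark}
  Geometrically, the obstruction is quasicompactness.
  The scheme \(\Spec B\) is the disjoint union
  of the closed subschemes \(V(2)\) and~\(V(I)\) of \(\Spec A\).
  Enlarging \(V(I)\) to any of its clopen neighborhoods~\(V(e_{\alpha})\)
  gives this cover a section.
  On the other hand,
  a flat map to \(\Spec A\) that factors through~\(V(2)\)
  must land in the complement of~\(V(I)\).
  That complement is the strictly increasing union
  \(\bigcup_{\alpha<\kappa}D(e_{\alpha})\),
  onto which no affine scheme can surject.
\end{remark}

\begin{remark}
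  Theorem~\ref{thm} also holds for algebras over any nonzero ring~\(k\),
  and in particular over a field as in Example~\ref{ex:ab}.
  In the proof, replace \(\ZZ\), \(2\), and~\(\FF_{2}\)
  by \(k[t]\), \(t\), and~\(k[t]/\langle t\rangle\),
  and let \(A\) be the \(k[t]\)-subalgebra generated by the~\(e_{\alpha}\).
  A flat \(k[t]\)-module killed by~\(t\) is zero,
  so the argument is unchanged.
\end{remark}

\begin{remark}\label{rem:coh}
  The ring~\(A\) in Theorem~\ref{thm} cannot be noetherian, or even coherent.
  Indeed, let \((B_{i})_{i}\) be a directed system
  of fpqc covers of a coherent ring~\(A\),
  and choose \(B_{i}\)-algebras~\(C_{i}\)
  that are faithfully flat over~\(A\).
  By a theorem of Chase~\cite{Cha60},
  any product of flat modules over a coherent ring is flat.
  So \(\prod_{j\geq i}C_{j}\) is flat over~\(A\),
  and it is faithfully flat because it has \(C_{i}\) as a factor.
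  The maps \(B_{i}\to B_{j}\to C_{j}\) induce
  \(\varinjlim_{i}B_{i}\to\varinjlim_{i}\prod_{j\geq i}C_{j}\).
  The target is a filtered colimit of faithfully flat \(A\)-algebras
  and is therefore faithfully flat.
\end{remark}

\subsection*{Acknowledgments}

Theorem~\ref{thm} is due to Aoki and Burklund~\cite{AB26}.
So is the strategy of taking a colimit of split maps
and using an infinitely generated annihilator
to force a kernel on the map to any flat algebra that receives the colimit.
The ring~\(A\) is a transfinite version of the one in Example~\ref{ex:vas},
and Remark~\ref{rem:coh} is the standard reduced product argument.

\end{document}
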